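\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathrm M}
\newcommand{\G}{\mathrm G}
\newcommand{\K}{\mathrm K}
\newcommand{\T}{\mathrm T}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gm}{\mathfrak m}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Homogeneous Bismut Ricci flat pairs on $S^3\times S^2$]
{Homogeneous Bismut Ricci flat pairs on $S^3\times S^2$: a short proof of existence and uniqueness}
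\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Podest\`a and Raffero on invariant Bismut connections that are Ricci flat but not flat on the spaces
$\M_{p,q}=\SU(2)^2/\T^1$. Existence and uniqueness are both read off from one system of equations for $2\times2$ matrices.
On $\M_{1,1}$, where their theorem gives local uniqueness, the argument gives global uniqueness.
As a consequence, we list all Bismut Ricci flat pairs on compact homogeneous $5$-manifolds, up to coverings.
\end{abstract}

\maketitle

\section{Introduction}
A Riemannian metric $g$ and a $3$-form $H$ on a manifold $\M$ determine a metric connection with torsion $H$, the {\em Bismut connection}
\[
\nabla_XY=\nabla^g_XY+\tfrac12\,T_XY,\qquad g(T_XY,Z)=H(X,Y,Z),
\]
where $\nabla^g$ is the Levi Civita connection. One calls $(g,H)$ a {\em Bismut Ricci flat pair}, or {\em BRF pair}, if $dH=0$ and the Ricci tensor of $\nabla$ vanishes.
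By \cite[Prop.~3.18]{FS}, this amounts to
\begin{equation}\label{BRF}
dH=0,\qquad \delta_gH=0,\qquad \Ric_g=\tfrac14H^2,
\end{equation}
where $H^2(Z,Z)=\sum_{i,j}H(Z,E_i,E_j)^2$ for an orthonormal frame $(E_i)$.
These pairs are stationary for the generalized Ricci flow. If $(g,H)$ is one of them, so is $t(g,\pm H)$ for all $t>0$.

Homogeneous Ricci flat metrics are flat \cite{AK}, and Garcia-Fern\'andez and Streets asked whether the same is true of invariant Bismut connections \cite[Question 3.58]{FS}.
Podest\`a and Raffero showed that it is not. Their counterexamples live on the spaces $\M_{p,q}=\G/\K_{p,q}$, diffeomorphic to $S^3\times S^2$, where
\[
\G=\SU(2)^2,\qquad \K_{p,q}=\left\{(\diag(u^p,u^{-p}),\diag(u^q,u^{-q}))\ |\ u\in\T^1\right\}
\]
and $p\geq q\geq1$ are coprime. According to \cite[Thm.~3.3]{PR}, each $\M_{p,q}$ has an invariant BRF pair with non-flat Bismut connection.
Up to scaling and to the sign of $H$, this pair is unique if $p\neq q$ and locally unique if $p=q=1$.
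The proof computes $\Ric_g$ and $H^2$ component by component, separately in the two cases.
For $p=q$ it leads to four polynomial equations in five unknowns, whose Jacobian is examined at the known solution.
Whether other solutions exist is left undecided \cite[Rem.~3.5]{PR}.

Other proofs of existence are available. In local coordinates, the pairs had already been written down and checked by Pando Zayas and Tseytlin \cite{PT},
who obtained them from the sigma models of Guadagnini, Martellini and Mintchev \cite{GMM}.
The pair on $\M_{1,1}$ belongs to a family constructed in \cite{PR2} from minimal orbits in compact Lie groups.
Lauret and Will \cite{LW} treat a large class of quotients of groups with two simple factors, and their uniqueness results concern a family of diagonal metrics.

\smallskip

In this note we prove the whole of \cite[Thm.~3.3]{PR} by a shorter route.
The isotropy representation is $\R\oplus\C^2$, so the invariant tensors involved can be handled as $2\times2$ matrices.
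In Section \ref{SecEq} we write \eqref{BRF} in this form, for all $p,q$ and all invariant metrics at once.
In Section \ref{SecMain} we solve the equations, obtaining Theorem \ref{main}.
For a diagonal metric, the main point is that two vectors in the plane must be orthogonal and of equal length.
For a general metric, one of the equations says that the off-diagonal entry times a number $\geq1$ is zero.
This replaces the gauge fixing, the polynomial system and the implicit function theorem of \cite{PR}, and it makes the uniqueness on $\M_{1,1}$ global.
Only the standard formulas for the exterior differential and the curvature are used.
Finally, in Section \ref{SecClass} we deduce a sharper form of the five-dimensional classification \cite[Thm.~3.2]{PR}.

We know of no earlier proof of global uniqueness on $\M_{1,1}$, although we have not been able to consult the recent preprint \cite{RD} on a related subject.

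\vspace{0.3cm}

{\bf Notation.} The Cartan-Killing form is $B$ and the Hodge operator is $\star$.
For a complex $2\times2$ matrix $S$, we write $\tr S$ for its complex trace, $S^\dagger$ for its conjugate transpose, and $S^*$ for its adjoint with respect to the metric $g$ under consideration.
The adjugate $\adj S=(\tr S)I-S$ is obtained by exchanging the diagonal entries and changing the sign of the other two. It satisfies $(\adj S)^2=\adj(S^2)$.

\section{The BRF equations on $\M_{p,q}$ in matrix form}\label{SecEq}
We identify $\su(2)$ with $\R\oplus\C$, the first summand being the diagonal matrices, so that
\[
[t,X]=itX,\qquad [X,Y]=\im(\overline XY),\qquad B(t+X,t+X)=-2\left(t^2+|X|^2\right).
\]
Then $\mathfrak g=\R^2\oplus V$ with $V=\C^2$. The group $\K_{p,q}$ has Lie algebra $\R(p,q)\subset\R^2$, fixes $\R^2$, and acts on $V$ by $\diag(u^{2p},u^{2q})$.
As a reductive complement we take $\gm=\R(1,0)\oplus V$, where $(1,0)\in\R^2$. The formulas
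\[
\theta(t_1,t_2)=q\,t_1-p\,t_2\quad\text{on }\R^2,\qquad \omega_j(X,Y)=\im(\overline X_jY_j)\quad\text{on }V,
\]
extended by zero on the other summand, define invariant forms $\theta,\omega_1,\omega_2$ on $\M_{p,q}$.

Both weights of $V$ are positive, so $V$ carries no non-zero invariant linear or complex bilinear form.
Hence invariant $2$-tensors on $\gm$ have no mixed terms, and their restrictions to $V$ are real parts of sesquilinear forms.
In particular, an invariant metric $g$ is given by a unit $1$-form $\eta=\mu\theta$, with $\mu>0$, and a positive definite Hermitian matrix $N$ such that
\[
g(X,Y)=\re\left(X^\dagger N^{-1}Y\right),\qquad X,Y\in V.
\]
If $p\neq q$, the two weights are distinct and $N$ must be diagonal.

Likewise, an invariant $2$-form is $\im(X^\dagger b\,Y)=g(iNbX,Y)$ for a Hermitian matrix $b$. We call the $g$-self-adjoint endomorphism $Nb$ its {\em operator}.
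Let $\xi=(\frac1{\mu q},0)\in\R^2$ be the unit vector dual to $\eta$, and let $P=\diag(1,0)$. For $X,Y\in V$ we have
\begin{equation}\label{br}
[\xi,X]=DX,\quad [X,Y]_\gm=\alpha(X,Y)\,\xi,\qquad\text{where}\quad D=\tfrac{i}{\mu q}P,\quad \alpha=\mu(q\,\omega_1-p\,\omega_2).
\end{equation}
Thus $d\eta=-\alpha$, and the operator of $\alpha$ is
\[
A=\mu N\diag(q,-p).
\]

Now let $H$ be an invariant $3$-form, and let $F$ be the operator of the $2$-form $\varphi=\star H$, for the orientation $\eta\wedge\mathrm{vol}_V$.
Then $H=\eta\wedge\beta$, where $\beta$ is the Hodge dual of $\varphi$ in $V$.
In a $g$-unitary basis diagonalizing $F$, passing from $\varphi$ to $\beta$ exchanges the two eigenvalues.
Therefore $\beta$ has operator $\adj F$, and $\alpha\wedge\beta=\tr(AF)\,\mathrm{vol}_V$.

\begin{proposition}\label{eqs}
The invariant pair $(g,H)$ is a BRF pair if and only if
\begin{align}
F&=N\diag(f_1,f_2)\quad\text{for some }f_1,f_2\in\R,\label{E1}\\
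\tr(AF)&=0,\label{E2}\\
\tr F^2&=\tr A^2-\tr\,(D+D^*)^2,\label{E3}\\
2N+[D,D^*]&=A^2+\adj(F^2).\label{E4}
\end{align}
\end{proposition}

\begin{proof}
Write $F=Nb$. By \eqref{br}, $d\varphi$ vanishes on $V$, while
\[
d\varphi(\xi,X,Y)=-\varphi(DX,Y)-\varphi(X,DY)=\im\left(X^\dagger[D,b]\,Y\right).
\]
So $H$ is coclosed exactly when $b$ commutes with $P$, which is \eqref{E1}.
The invariant $1$-form $\star dH$ is a multiple of $\eta$. Hence $dH$ is determined by its restriction to $V$, which is $-\alpha\wedge\beta$.
So $H$ is closed exactly when \eqref{E2} holds.

Since $\G$ is unimodular, for $Z\in\gm$ and an orthonormal basis $(E_i)$ of $\gm$ we have \cite[7.38]{Bes}
\[
2\Ric_g(Z,Z)=-\sum_i\|[Z,E_i]_\gm\|^2-B(Z,Z)+\frac12\sum_{i,j}g([E_i,E_j]_\gm,Z)^2 .
\]
Substituting \eqref{br} term by term, and using $H=\eta\wedge\beta$, we get for $X\in V$
\begin{align*}
2\Ric_g(\xi,\xi)&=-2\tr(D^*D)-2\tr D^2+\tr A^2, & \tfrac12H^2(\xi,\xi)&=\tr F^2,\\
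2\Ric_g(X,X)&=-\|DX\|^2-\|AX\|^2+2g(NX,X)+\|D^*X\|^2, & \tfrac12H^2(X,X)&=\|(\adj F)X\|^2.
\end{align*}
There are no mixed terms, so $\Ric_g=\frac14H^2$ is equivalent to \eqref{E3} and \eqref{E4}.
\end{proof}

\begin{remark}
The expression $H=\eta\wedge\beta$ and the condition $\alpha\wedge\beta=0$ occur in the circle bundle construction of \cite[Sect.~3.1]{PR}, where $\xi$ is a Killing field.
We do not assume this. The resulting terms $[D,D^*]$ and $\tr(D+D^*)^2$ are those familiar from the Ricci tensor of one-dimensional extensions of metric Lie algebras.
\end{remark}

\section{Existence and uniqueness of invariant BRF pairs}\label{SecMain}

\begin{theorem}\label{main}
Let $p\geq q\geq1$ be coprime. The $\G$-invariant BRF pairs on $\M_{p,q}$ are exactly the pairs $t(g_o,\pm H_o)$ with $t>0$, where
\[
g_o=\theta^2+q^2|X_1|^2+p^2|X_2|^2,\qquad H_o=\theta\wedge(q\,\omega_1+p\,\omega_2).
\]
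Their Bismut connections are not flat.
\end{theorem}

\begin{proof}
{\bf The diagonal solutions.}
Suppose that $N$ is diagonal. Then $D^*=-D$, so $D$ drops out of \eqref{E3} and \eqref{E4}.
Write $A=\diag(a_1,a_2)$. Equations \eqref{E1}--\eqref{E3} say that $F$ is diagonal, and that its diagonal is a vector of $\R^2$ orthogonal to $(a_1,a_2)$ and of the same length.
Equivalently,
\[
\adj F=\pm\diag(a_1,-a_2),\qquad\text{that is,}\qquad \beta=\pm\mu(q\,\omega_1+p\,\omega_2).
\]
Equation \eqref{E4} now becomes $N=A^2$, that is, $N^{-1}=\mu^2\diag(q^2,p^2)$.
Hence the solutions with diagonal $N$ are precisely the pairs $\mu^2(g_o,\pm H_o)$.

\smallskip\noindent
{\bf Every solution is diagonal.}
Only $p=q=1$ has to be considered. Let $N=\left(\begin{smallmatrix}x&z\\ \bar z&y\end{smallmatrix}\right)$ and $w=|z|^2$, so that $x,y>0$ and $w<xy$. By \eqref{E1},
\[
A=\mu\begin{pmatrix}x&-z\\ \bar z&-y\end{pmatrix},\qquad F=\begin{pmatrix}f_1x&f_2z\\ f_1\bar z&f_2y\end{pmatrix}.
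\]
Equation \eqref{E2} reads $f_1(x^2-w)=f_2(y^2-w)$. The two brackets cannot both vanish, so $(f_1,f_2)=\lambda\,(y^2-w,\,x^2-w)$ for some $\lambda\in\R$.
Setting $\rho=\lambda^2(x^2y^2-w^2)\geq0$, and omitting the lower left entries, we find
\[
A^2=\mu^2\begin{pmatrix}x^2-w&z(y-x)\\ \cdot&y^2-w\end{pmatrix},\qquad
\adj(F^2)=\begin{pmatrix}\rho\,(x^2-w)&-zf_2(f_1x+f_2y)\\ \cdot&\rho\,(y^2-w)\end{pmatrix}.
\]
Since $D+D^*$ is self-adjoint, \eqref{E3} gives $\tr F^2\leq\tr A^2$, whence $\rho\leq\mu^2$.
Since $D$ is diagonal, $[D,D^*]$ has zero diagonal, and the diagonal entries of \eqref{E4} give
\begin{equation}\label{xy}
x-\frac wx=\frac{2}{\mu^2+\rho}=y-\frac wy .
\end{equation}
The function $s\mapsto s-w/s$ is strictly increasing for $s>0$. Thus $x=y$, and so $f_1=f_2$.

From $D^*=ND^\dagger N^{-1}$ we get $[D,D^*]=\mu^{-2}[P,NPN^{-1}]$, whose upper right entry is $-\mu^{-2}xz/(x^2-w)$.
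In view of \eqref{xy}, the upper right entry of \eqref{E4} is therefore
\[
z\left(2-\frac{\mu^2+\rho}{2\mu^2}+2f_1^2x\right)=0 .
\]
As $\rho\leq\mu^2$, the bracket is at least $1$. Hence $z=0$.

\smallskip\noindent
{\bf Non-flatness.}
The curvature of $\nabla=\nabla^g+\frac12T$ is
\[
R^\nabla_{X,Y}=R^g_{X,Y}+\tfrac12\left((\nabla^g_XT)_Y-(\nabla^g_YT)_X\right)+\tfrac14[T_X,T_Y].
\]
Regard the three summands as covariant $4$-tensors and skew-symmetrize them completely.
The first gives zero by the Bianchi identity, and the second gives a multiple of $dH=0$.
Since $g([T_X,T_Y]Z,W)=g(T_XZ,T_YW)-g(T_YZ,T_XW)$, the third gives a non-zero multiple of
\[
\sum_i\imath_{E_i}H\wedge\imath_{E_i}H=\beta\wedge\beta=2\mu^2pq\;\omega_1\wedge\omega_2\neq0 .
\]
Thus $R^\nabla\neq0$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Thm.~3.3]{PR}. For $p\neq q$, the pair found there is $\frac2{p^2+q^2}(g_o,H_o)$,
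and the uniqueness stated there has to be read up to the sign of $H$, which \eqref{BRF} does not detect.
For $p=q=1$, the local statement follows by taking a neighborhood of $(g_o,H_o)$ that misses the ray $\R^+(g_o,-H_o)$.
\end{remark}

\begin{remark}
The last step of the proof is the classical Bianchi argument for flat connections with skew-symmetric torsion, see \cite[Prop.~2.1]{AF}.
It avoids the classification of Bismut flat spaces invoked in \cite{PR}, where the same $4$-form serves to show that $\nabla H\neq0$.
\end{remark}

\section{Compact homogeneous $5$-manifolds with BRF pairs}\label{SecClass}
The manifolds in the next statement were determined in \cite[Thm.~3.2]{PR}. Theorem \ref{main} now determines the pairs as well.
We give a direct proof, based on the theorem of Cheeger and Gromoll \cite{CG1,CG2}: if $\M$ is compact with $\Ric_g\geq0$,
then its universal cover is a Riemannian product $\R^k\times\M'$ with $\M'$ compact, and a finite cover of $\M$ is diffeomorphic to $\T^k\times\M'$.

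\begin{corollary}
Let $(\M,g)$ be a compact connected homogeneous Riemannian $5$-manifold, and let $(g,H)$ be a BRF pair. Then either
\begin{enumerate}[i$)$]
\item the Bismut connection is flat and $\M$ is finitely covered by $\T^5$ or $\T^2\times\SU(2)$; or
\item $\M$ is finitely covered by some $\M_{p,q}$, and $(g,H)$ lifts to $t(g_o,\pm H_o)$ for some $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $H=0$, then $g$ is flat by \cite{AK} and i) holds. Let $H\neq0$. Since $\Ric_g=\frac14H^2\geq0$, the universal cover splits as above,
and $\imath_vH=0$ for $v$ tangent to $\R^k$, because $\Ric_g(v,v)=0$.
Being closed, $H$ is pulled back from a form on $\M'$, which is harmonic. So $b_3(\M')>0$.
As $\M'$ is simply connected, Poincar\'e duality leaves only $\dim\M'=3$ or $5$.

If $\dim\M'=3$, then $H=c\,\mathrm{vol}$ for a constant $c\neq0$, and $\M'$ has constant curvature $c^2/4$.
This is $\SU(2)$ with a bi-invariant metric and $H=\pm g([\cdot,\cdot],\cdot)$. The left- or the right-invariant vector fields are $\nabla$-parallel, and i) holds.

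If $\dim\M'=5$, write $\M'=\mathrm L/\mathrm U$, where $\mathrm L$ is compact and simply connected and acts almost effectively by isometries.
Then $\mathrm U$ is connected, and the center of $\mathfrak u$ has dimension $b_2(\M')=b_3(\M')>0$.
The harmonic $2$-form $\star H$ is invariant, so $\mathfrak u$ lies in the centralizer of a non-zero element of $\mathfrak{so}(5)$, which is $\R^2$ or $\R\oplus\su(2)$.
Hence $\mathfrak u$ is $\R$, $\R^2$ or $\R\oplus\su(2)$, and the semisimple algebra $\mathfrak l$ has dimension $6$, $7$ or $9$.
Dimension $7$ is impossible, and dimension $6$ gives $\mathrm L=\SU(2)^2$.
In dimension $9$ we have $\mathrm L=\SU(2)^3$. The subalgebra $\su(2)\subset\mathfrak u$ is not an ideal of $\mathfrak l$ and has non-zero centralizer,
so it is diagonal in two of the factors, and the center of $\mathfrak u$ lies in the third.
Then $\M'=S^3\times S^2$, and a subgroup $\SU(2)^2$ is already transitive.

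Thus $\M'=\G/\K_{p,q}$ with $p\geq q\geq0$ coprime, and $(g,H)$ is $\G$-invariant.
If $q=0$, then $\M'=S^2\times\SU(2)$, and $g$ is a product metric because the isotropy group rotates the first tangent summand and fixes the second.
By the K\"unneth formula the harmonic form $H$ comes from $\SU(2)$, so the round factor $S^2$ is Ricci flat, which is absurd.
Hence $q\geq1$, and Theorem \ref{main} gives ii).
\end{proof}

\end{document}
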